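\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle {#1} \rangle}
\newcommand{\ket}[1]{| {#1} \rangle}
\newcommand{\no}[1]{{:}\,{#1}\,{:}}
\newcommand{\Hs}{{\cal H}}

\begin{document}

\title{Cold Atom Qubits at Arbitrary Josephson Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the qubit formed by two persistent-current states of a
Bose-Einstein condensate (BEC) ring with a Josephson junction,
keeping all phonon modes. We prove that the ring has a conserved
quantity whose eigenvalues are fixed by the currents that the
levels carry. It follows that the tunnel splitting of the qubit is
determined by its persistent current, with a relative error that is
quadratic in the splitting, up to a logarithm. This gives the
splitting to all orders in the interaction throughout the two-state
regime. Earlier analytical results apply either just above the
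onset of the double well or to an asymptotically strong junction.
For weak interactions we find the exponent and the prefactor in
closed form, and the next correction as a quadrature. We also
describe how the relation can be measured.
\end{abstract}

\maketitle

\section{Introduction}

Optical potentials can now confine a condensate to a ring, cut the
ring with a thin barrier, and rotate that barrier at a chosen rate
\cite{Henderson}. Driven phase slips and interference of currents
have both been observed in such circuits \cite{Wright,Ryu}. A
longstanding goal is to bring two circulation states into coherent
superposition and use them as a qubit. The tunnel splitting of these
states sets the speed of the qubit and the precision with which the
rotation must be controlled.

Solenov and Mozyrsky \cite{SM} proposed such a qubit and derived its
effective action, which is nonlocal in time because of the phonons.
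The action has two parameters. The first, $\alpha$, compares the
Josephson energy with the kinetic energy of the flow, and a double
well forms at $\alpha>1$. The second, $\eta$, is large for weak
interactions; $K=\pi\eta$ is the Luttinger parameter. They replaced
the action by its low-frequency limit and obtained a Schr\"odinger
equation for one variable. That step requires $\alpha-1\ll1$, where
the two qubit states carry almost the same current and are hard to
tell apart.

The opposite limit is also understood. Hekking and Glazman \cite{HG}
showed that for $\alpha\gg1$ the splitting falls as a power of the
Josephson energy; see also \cite{KF,GS}. The coefficient of this
power follows from the exact duality of the boundary sine-Gordon
model \cite{FLS,Weiss,FS,LS}. Related instanton calculations exist
for junction chains \cite{RPH,Svet}. Between the two limits, atomic
rings have been studied numerically \cite{HEB,Com,Agh}. The Bethe
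ansatz gives integral equations for the ground-state energy of the
finite system, worked out for special values of $K$ \cite{CSS} or
with a constraint on the boundary parameters \cite{AN}. We are not
aware of an explicit expression for the splitting at general
$\alpha$, even to leading order in $1/\eta$.

Here we obtain the splitting at general $\alpha$ and to all orders in
$1/\eta$. Let $j(\alpha)$ be the difference in angular momentum per
atom between the two circulation states ($\hbar=1$). In units of
$2c/L$, where $c$ is the sound velocity and $L$ the circumference,
the splitting is
\begin{equation}\label{eq:main}
\Delta=\frac{\Gamma(1+K)}{4}
\left[\frac{2\pi\,\Gamma(1+1/K)}{K\alpha}\right]^{K}
j(\alpha)\,
\exp\left\{-K\int_\alpha^\infty[1-j(\alpha')]
\frac{d\alpha'}{\alpha'}\right\}.
\end{equation}
The relative error is of order
$(\Delta/\omega_0)^2\ln(\omega_0/\Delta)$, where $\omega_0$ is the
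gap to the third level. The function $j$ follows from ordinary
perturbation theory in one well, and it can also be measured.

Relations between perturbative and tunneling quantities are known
for a single particle in certain potentials, including the quartic
double well \cite{Alvarez,DU}. Equation (\ref{eq:main}) is a relation
of this type for a field with infinitely many modes. We derive it
from an operator that maps the ring at one rotation rate onto the
ring at another. Operators with this role are known for tilted
one-particle potentials \cite{Aoyama,DDT}. Ours is built from ordered
integrals of exponential fields, as in \cite{BLZ}. Other nonlocal
charges of the boundary sine-Gordon model were found in \cite{MN,DM}.

We formulate the Hamiltonian in Sec.~\ref{sec:ring} and construct the
conserved quantity in Sec.~\ref{sec:T}. The splitting is derived in
Sec.~\ref{sec:split}, and its measurement is discussed in
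Sec.~\ref{sec:meas}. The two central identities,
Eqs.~(\ref{eq:flow}) and (\ref{eq:width}), are proved in full. To
pass from them to Eq.~(\ref{eq:main}) we use the published
strong-junction limit and the standard description of the two-state
regime, both stated in Sec.~\ref{sec:arb}. The hydrodynamic action of
Ref.~\cite{SM} is taken as given. We do not treat atom loss or
coupled rings.

\section{BEC-Josephson ring with all phonon modes}\label{sec:ring}

Consider $N$ atoms of mass $m$ and density $\rho=N/L$, with a barrier
that rotates at angular velocity $\Omega$. The phase $\phi$ across
the junction has the action \cite{SM}
\begin{equation}\label{eq:action}
{\cal S}=\frac{\eta}{4}\int\frac{d\omega}{2\pi}\,
\omega\coth\frac{\omega L}{2c}\,|y(\omega)|^2
-E_J\int d\tau\cos\phi,
\qquad y=\phi-\phi_0 ,
\end{equation}
where $\eta=\rho/mc$ and $\phi_0=mL^2\Omega/2\pi$. We introduce
\begin{equation}
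\alpha=\frac{mLE_J}{\rho},\qquad \delta=\phi_0-\pi,\qquad
\theta=\frac1\eta=\frac\pi K,\qquad q=e^{i\theta}.
\end{equation}
The action applies when $L$ and $L/\alpha$ are large compared with
the healing length. From now on energies are in units of $2c/L$ and
times in units of $L/2c$. The local model of Ref.~\cite{SM} amounts
to $\omega\coth\omega\to1+\omega^2/3$. We do not make this
replacement.

Since $\tanh\omega/\omega=\sum_{n\ge0}2/(\omega^2+\nu_n^2)$ with
$\nu_n=(n+\frac12)\pi$, the first term of Eq.~(\ref{eq:action})
describes the phonons
\begin{equation}
H_0=\sum_{n\ge0}\nu_na_n^\dag a_n,\qquad
y(t)=\sum_{n\ge0}\sqrt{\frac{2\theta}{\nu_n}}
\left(a_ne^{-i\nu_nt}+a_n^\dag e^{i\nu_nt}\right).
\end{equation}
The other phonons of the ring do not couple to the junction. Summing
over modes we find
\begin{equation}\label{eq:corr}
\av{y(t)y(s)}_0=\frac2K\ln\coth\frac{\pi[i(t-s)+0]}{4},
\qquad
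[y(t),y(s)]=-2i\theta\quad\text{for }0<t-s<2 .
\end{equation}

We write the junction term using the normal-ordered exponential
$V(t)=\no{e^{iy(t)}}$. This absorbs the Debye-Waller factor into
$E_J$, so that $-E_J\cos\phi_0$ is the physical first-order shift of
the ground-state energy. No cutoff is then needed for $K>2$, which we
assume. The range considered in Ref.~\cite{SM} is $K\gtrsim30$.

Free evolution over the time $2$ reverses every oscillator. Hence
$\Pi=e^{2iH_0}$ is the parity operator, and $V(0)^\dag=V(2)$. The
Hamiltonian becomes
\begin{equation}\label{eq:H}
H(\delta)=H_0+\frac{\alpha}{4\theta}U(\delta),\qquad
U(\delta)=e^{i\delta}V(0)+e^{-i\delta}V(2),\qquad
\Pi H(\delta)\Pi=H(-\delta).
\end{equation}
Thus tunneling in the two directions is described by one operator,
taken at the two ends of the interval $0\le t\le2$.

We will also need the current of a level. Write $y=y(0)$. The unitary
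shift $a_n\to a_n-x(2\theta\nu_n^3)^{-1/2}$ sends $y$ to $y-x$,
because $\sum_n2/\nu_n^2=1$. It turns $H(\delta+x)$ into
$H(\delta)-xy/2\theta+x^2/4\theta$. For a nondegenerate level $E$ we
therefore have
\begin{equation}\label{eq:current}
\partial_\delta E=-\av{y}/2\theta .
\end{equation}
Here $\av{y}={\rm tr}(Py)$, with $P$ the spectral projector of the
level. In this form the equation also holds for complex $\delta$.

\section{Conserved quantity of the ring}\label{sec:T}

We first give the algebra and then the estimates that justify it. We
take $K$ irrational, so that $\sin n\theta\ne0$ for all $n\ge1$. The
spectrum is continuous in $K$, so this is not a physical restriction.

\subsection{Construction}

By Eq.~(\ref{eq:corr}), $V(t)V(s)=q^2V(s)V(t)$ for $0<t-s<2$, and
$[y,V(t)]=-2\theta V(t)$ for $0<t<2$. The operator
$X=\int_0^2V(t)\,dt$ therefore obeys
\begin{equation}\label{eq:alg}
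XV(0)=q^2V(0)X,\quad XV(2)=q^{-2}V(2)X,\quad
i[H_0,X]=V(2)-V(0),\quad [y,X]=-2\theta X .
\end{equation}
Define $[n]=\sin n\theta/\sin\theta$, $[n]!=[1][2]\cdots[n]$, and
\begin{equation}
X_n=\frac{X^n}{[n]!},\qquad
Y_n=\left[q^{-n}V(2)-q^{n}V(0)\right]X_n .
\end{equation}
We move $V(0)$ and $V(2)$ to the left with Eq.~(\ref{eq:alg}) and use
$\sum_{l=0}^nq^{\pm2l}=q^{\pm n}[n+1]$. This gives
\begin{equation}
[H_0,X_{n+1}]=-iY_n,\qquad
U(-\delta)X_n-X_nU(\delta)=2i\sin(\delta+n\theta)\,Y_n .
\end{equation}
The same operator appears on both right-hand sides. For a series
$B=\sum_nc_nX_n$ we obtain
\begin{equation}
H(-\delta)B-BH(\delta)=i\sum_{n\ge0}
\left[\frac{\alpha}{2\theta}\sin(\delta+n\theta)\,c_n-c_{n+1}\right]Y_n ,
\end{equation}
and the coefficients can be chosen to cancel every term. A parity
transformation then restores the sign of $\delta$. We conclude that
\begin{equation}\label{eq:T}
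T=\Pi B(\delta),\qquad
B(\delta)=\sum_{n\ge0}\left(\frac{\alpha}{2\theta}\right)^{n}
\left[\prod_{l=0}^{n-1}\sin(\delta+l\theta)\right]X_n ,
\end{equation}
commutes with $H(\delta)$. At $\delta=0$ this operator is the parity.
A detuning of the rotation breaks parity, but $T$ remains conserved.

The operator $T$ is invertible. To see this, write $B=b_\delta(x)$
with $x=(\alpha\sin\theta/2\theta)X$. The recursion for $c_n$ is
equivalent to the identity of formal power series
\[
(1-xe^{i\delta})\,b_\delta(qx)=(1-xe^{-i\delta})\,b_\delta(x/q).
\]
The product $b_\delta b_{-\delta}$ is thus unchanged by $x\to q^2x$.
It must equal its constant term, so $B(\delta)^{-1}=B(-\delta)$.

Finally, the last relation in Eq.~(\ref{eq:alg}) shows that
commutation with $y$ counts powers of $X$. Hence
$\alpha\partial_\alpha B=-[y,B]/2\theta$. Since $\Pi y=-y\Pi$,
\begin{equation}
\alpha\,\partial_\alpha T=(yT+Ty)/2\theta .
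\end{equation}
On a nondegenerate level $TP=PT=\beta P$ with $\beta\ne0$.
Differentiate $\beta={\rm tr}(PT)$. The term with $\partial_\alpha P$
vanishes, because $\partial_\alpha P$ is off-diagonal with respect to
$P$. We get $\alpha\partial_\alpha\beta=\beta\av{y}/\theta$, or, with
Eq.~(\ref{eq:current}),
\begin{equation}\label{eq:flow}
\frac{\partial\ln\beta}{\partial\ln\alpha}
=-2\,\frac{\partial E}{\partial\delta}.
\end{equation}
This identity is exact. It holds for every nondegenerate level, at
any Josephson energy and any real or complex $\delta$. As a simple
check, the ground state to first order in $\alpha$ has
$E=(\alpha/2\theta)\cos\delta$ and
$\beta=1+(\alpha/\theta)\sin\delta$.

\subsection{Convergence}

Let $\Hs_s$ be the space with norm
$\|\psi\|_s=\|(1+H_0)^s\psi\|$, and let $C$ denote constants that
depend only on $K$ and $s$. We show that $H_0$, $y$ and $V(t)$ are
bounded maps $\Hs_{1/2}\to\Hs_{-1/2}$, that Eq.~(\ref{eq:alg}) holds
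between these spaces, and that the series (\ref{eq:T}) converges in
norm on $\Hs_s$ for $|s|\le1/2$.

(i) {\it The Hamiltonian.} The Cauchy-Schwarz inequality bounds the
annihilation part of $y$ by
$\|y_-\psi\|^2\le\theta\av{\psi|H_0|\psi}$. This gives the claim for
$y$. Between states with $H_0\le\Lambda$, only modes with
$\nu_n\le\Lambda$ contribute to $V(t)$. There $V(t)$ has the matrix
elements of a unitary operator multiplied by
$\exp(\theta\sum_{\nu_n\le\Lambda}\nu_n^{-1})\le C(1+\Lambda)^{1/K}$.
Decomposing both vectors into dyadic energy shells, we obtain
\[
|\av{\psi|V(t)|\psi'}|\le C\|\psi\|_s\|\psi'\|_s
\qquad\text{for any } s>1/K .
\]
Since $K>2$, we may take $s<1/2$. The junction term is then form
bounded with respect to $H_0$ with relative bound zero. Hence $H$ has
discrete spectrum and is an analytic family in $\alpha$ and $\delta$
\cite{Kato}.

(ii) {\it Time averages of $V$.} Let $V[F]=\int F(t)V(t)\,dt$, with
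$F$ supported in an interval of length $\ell\le2$ that contains
$t_0$. We bound $V[F]$ by embedding $V$ in a fermion field, a device
known from conformal field theory \cite{Wassermann}. Take an
independent copy $y'$, $V'$ of the phonon field with $1/K'=1/2-1/K$,
and set $\Psi=V\otimes V'$. By Eq.~(\ref{eq:corr}),
$\Psi(t)\Psi^\dag(s)$ and $\Psi^\dag(s)\Psi(t)$ equal the same
normal-ordered product, multiplied by
$\coth\frac\pi4[\pm i(t-s)+0]$. These two factors add up to
$2\sum_{l\in\mathbb Z}e^{i\pi l(t-s)/2}$, which is $8$ times the
Dirac comb of period $4$. Therefore
\[
\{\Psi[F],\Psi[F]^\dag\}=8\int|F|^2dt,
\qquad \|\Psi[F]\|^2\le8\int|F|^2dt .
\]
Now let $\ket{\chi}=e^{iy'_<(t_0)}\ket{0}$, where $y'_<$ contains only
the modes with $\nu_n\le1/\ell$. Then
\[
g(t)\equiv\av{\chi|V'(t)|0}
=\exp\Big\{\frac{2\pi}{K'}\sum_{\nu_n\le1/\ell}
\frac{e^{i\nu_n(t-t_0)}-1/2}{\nu_n}\Big\}.
\]
For $|t-t_0|\le\ell$, replacing $e^{i\nu_n(t-t_0)}$ by $1$ changes the
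sum by a bounded amount. So $1/|g|\le C\ell^{1/K'}$ on the support of
$F$. Since $V[F]=\av{\chi|\Psi[F/g]|0}$, we find
\begin{equation}\label{eq:VF}
\|V[F]\|\le C\,\ell^{\,1-1/K}\sup|F| .
\end{equation}

(iii) {\it The operator $X$.} For a smooth bump $F$ of width $\ell$
and unit height, $[H_0,V[F]]=iV[dF/dt]$. By Eq.~(\ref{eq:VF}) the norm
of $V[F]$ on $\Hs_{\pm1}$ is at most $C\ell^{-1/K}$. By interpolation,
its norm on $\Hs_s$ with $|s|\le1/2$ is at most $C\ell^\sigma$, where
$\sigma=1/2-1/K>0$. The indicator of an open interval $J\subset(0,2)$
is a sum of such bumps, supported inside $J$, with a bounded number of
each width $2^{-l}|J|$. The corresponding series for
$X(J)=\int_JV\,dt$ converges in norm on these spaces, and
\begin{equation}\label{eq:XJ}
\|X(J)\|\le C|J|^\sigma .
\end{equation}
For test functions whose supports lie strictly within $0<t-s<2$, the
exchange relations follow from normal ordering, because
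Eq.~(\ref{eq:corr}) is smooth there. Norm convergence extends them to
$X(J)$. To obtain Eq.~(\ref{eq:alg}), we first shrink one test
function to $t=0$ or $t=2$ and then let the other fill the interval.
The first limit exists because $V(t)=e^{iH_0t}V(0)e^{-iH_0t}$ is
strongly continuous as a map $\Hs_{1/2}\to\Hs_{-1/2}$.

(iv) {\it The series.} We use a halving argument familiar from the
theory of iterated integrals \cite{Lyons}. Let $X_n(J)=X(J)^n/[n]!$,
and let $J_-$ and $J_+$ be the left and right halves of $J$. Since
$X(J_+)X(J_-)=q^2X(J_-)X(J_+)$, the $q$-binomial theorem gives
\[
X_n(J)=\sum_{l=0}^nq^{l(n-l)}X_l(J_-)X_{n-l}(J_+).
\]
The numbers $A_n=\sup_J|J|^{-n\sigma}\|X_n(J)\|$ are finite by
Eq.~(\ref{eq:XJ}). They satisfy
\begin{equation}\label{eq:An}
2^{n\sigma}A_n\le\sum_{l=0}^nA_lA_{n-l},\qquad A_0=1 .
\end{equation}
Once $2^{n\sigma}\ge3$, this implies
$A_n\le\sum_{l=1}^{n-1}A_lA_{n-l}$. Comparison with the recursion for
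the Catalan numbers shows that $A_n$ grows at most exponentially. So
$A(x)=\sum_nA_nx^n$ is finite for some $x>0$. But Eq.~(\ref{eq:An})
also gives $A(2^\sigma x)\le A(x)^2$, so $A(x)$ is finite for all $x$.

The series (\ref{eq:T}) is therefore an entire function of $\alpha$
and $\delta$ with values in the bounded operators on $\Hs_s$,
$|s|\le1/2$. Every step of the construction holds as an identity of
maps $\Hs_{1/2}\to\Hs_{-1/2}$. In particular, $T$ commutes with the
resolvent of $H$ and with its spectral projectors.

\section{Two-state system: level splitting}\label{sec:split}

\subsection{Width of the avoided crossing}

Let $E_0$ and $E_1$ be the two lowest levels, continued from
$\delta=0$ to complex $\delta$, and let $D=(E_1-E_0)^2$. For an ideal
two-state system $D$ is proportional to $\delta^2+u^2$, where $u$ is
the width of the avoided crossing. Accordingly, we say that the ring
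is in the two-state regime at coupling $\alpha$ if the following holds
for some $r>0$ and some $0\le\alpha_1\le\alpha$.

(a) For all couplings in $[\alpha_1,\alpha]$ and all complex
$|\delta|\le r$, the pair $E_0,E_1$ stays separated from the other
levels.

(b) At the coupling $\alpha$, the only zeros of $D$ in this disk are
two simple ones, $\delta=\pm iu$, with $0<u\le r/4$.

By (a), $D$ is analytic in the disk, and by parity it is even. By (b)
we can write
\begin{equation}\label{eq:D}
D=\mu(\delta)^2(\delta^2+u^2),\qquad
\mu(0)\equiv Kj>0,\qquad \Delta=Kj\,u ,
\end{equation}
where $\mu$ is even and analytic and has no zeros. For
$u\ll\delta\ll r$ the levels separate with slope $Kj$. In laboratory
units this slope is $\partial(E_1-E_0)/\partial\Omega=Nj$. Thus $j$ is
the difference in angular momentum per atom between the two
circulation states.

The idea is to apply Eq.~(\ref{eq:flow}) near $\delta=\pm iu$. Its
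right-hand side diverges there, while $\beta$ stays bounded. This is
possible only if the points $\pm iu$ move with $\alpha$ at a definite
speed.

We describe both levels by one variable $z$:
\begin{equation}
\delta=\frac u2\Big(z-\frac1z\Big),\qquad
\zeta=\frac u2\Big(z+\frac1z\Big),\qquad
E(z)=\frac{E_0+E_1}{2}-\frac{\mu(\delta)\,\zeta}{2}.
\end{equation}
Here $\zeta^2=\delta^2+u^2$, and $z\to-1/z$ exchanges the two levels
at fixed $\delta$. Put $Z=r/u\ge4$. The annulus $1/Z\le|z|\le Z$ is
mapped into the disk $|\delta|<r$. On it, the eigenvalue $\beta(z)$ of
$T$ is analytic in $z$ and $\alpha$, except possibly at $z=\pm i$
where the levels meet. But $\beta$ and $1/\beta$ are bounded by
$\|T\|$ and $\|T^{-1}\|$, so these singularities are removable and
$\beta$ has no zeros. It therefore has the form
\begin{equation}\label{eq:Laurent}
\beta(z)=z^{\kappa}\exp\sum_{l=-\infty}^{\infty}d_lz^l ,
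\end{equation}
with an integer $\kappa$. By continuity, $\kappa$ is constant along
any interval of $\alpha$ in the two-state regime.

The derivative in Eq.~(\ref{eq:flow}) is taken at fixed $\delta$. We
have
\[
\frac{\partial\ln z}{\partial\ln\alpha}\Big|_\delta
=-\frac\delta\zeta\,\frac{d\ln u}{d\ln\alpha},
\qquad \partial_\delta\zeta=\frac\delta\zeta .
\]
Multiply Eq.~(\ref{eq:flow}) by $\zeta/\delta$ and let $z\to\pm i$, so
that $\zeta\to0$. Only the singular terms survive:
\begin{equation}\label{eq:res}
-\frac{d\ln u}{d\ln\alpha}\;z\partial_z\ln\beta\,\Big|_{z=\pm i}
=\mu(iu).
\end{equation}
Averaging over the two signs removes the odd powers of $z$. The factor
$z\partial_z\ln\beta$ then becomes $\kappa+\epsilon$, where
\[
\epsilon=\sum_{l=2,4,\dots}l\,i^l\,e_l,\qquad e_l=d_l-d_{-l}.
\]

It remains to bound $\epsilon$. Consider
$f=\ln|\beta(z)/\beta(-1/z)|$ on the circle $|z|=Z$, and denote the
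average over this circle by a bar. For even $l>0$, the $l$th Fourier
coefficient of $f$ is $(e_lZ^l-e_l^*Z^{-l})/2$. Hence
\[
|e_l|\le\frac{2\,\overline{|f|}}{Z^l-Z^{-l}} .
\]
To bound $f$, we integrate the real part of Eq.~(\ref{eq:flow}) from
$\alpha_1$ to $\alpha$ at fixed $\delta$. On the way the two levels
meet at most finitely many times, since $D$ is analytic, and $|f|$ is
continuous at those points. At $\alpha_1$ we have
$|f|\le\ln(\|B(\delta)\|\,\|B(-\delta)\|)$. It follows that
$\overline{|f|}\le2I$, where
\begin{equation}\label{eq:I}
I=\max_{|\delta|\le r}\ln\|B(\delta)\|\Big|_{\alpha_1}
+\int_{\alpha_1}^{\alpha}
\overline{|\partial_\delta(E_1-E_0)|}\;\frac{d\alpha'}{\alpha'} .
\end{equation}
The first term does not depend on $\alpha$, and it vanishes if
$\alpha_1=0$. For $Z\ge4$ the sum of $l/(Z^l-Z^{-l})$ over even $l>0$
is less than $2.5/Z^2$. We arrive at
\begin{equation}\label{eq:width}
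-(\kappa+\epsilon)\,\frac{d\ln u}{d\ln\alpha}=\mu(iu),
\qquad |\epsilon|\le10\,I\,\frac{u^2}{r^2}.
\end{equation}
No expansion in $1/K$ has been made, and only (a) and (b) were
assumed.

\subsection{Splitting at arbitrary Josephson energy}\label{sec:arb}

We still need the integer $\kappa$ and one integration constant. Both
are supplied by the known limit $\alpha\to\infty$
\cite{KF,HG,FLS,Weiss,FS,LS}. In that limit the junction closes the
ring. The levels are those of free winding states with phonon spacing
$\pi$, so $j\to1$. Adjacent windings are coupled by a weak phase-slip
term $2\lambda_D\cos\tilde y$, where $\tilde y$ is the dual field.
Write the junction term as $2\lambda_J\cos y$, and normalize
$e^{\pm iy}$ and $e^{\pm i\tilde y}$ to have short-time correlators
$|\tau|^{-2/K}$ and $|\tau|^{-2K}$. The duality relation is then
\begin{equation}\label{eq:dual}
\frac{2\pi\lambda_D}{\Gamma(1+K)}
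=\left[\frac{2\pi\lambda_J}{\Gamma(1+1/K)}\right]^{-K}.
\end{equation}

The correlator of $V$ at short times is $(4/\pi\tau)^{2/K}$, so
$2\pi\lambda_J=(K\alpha/2)(4/\pi)^{1/K}$. In the closed ring the
phase-slip correlator is $[\pi/(2\sinh\frac{\pi\tau}{2})]^{2K}$. Its
long-time limit shows that the matrix element between adjacent winding
states is $\pi^K$. Therefore
\begin{equation}\label{eq:CK}
\Delta\simeq2\pi^K\lambda_D=C_K\,\alpha^{-K},\qquad
C_K=\frac{\Gamma(1+K)}4\left[\frac{2\pi\Gamma(1+1/K)}{K}\right]^K
\qquad(\alpha\to\infty).
\end{equation}

Conditions (a) and (b) express the usual picture of the qubit. We
identify their range from the standard approximations and do not prove
them independently. Take $r=r_0/K$ with a small fixed $r_0$.

(i) At any $K>2$, the strong-junction spectrum just described satisfies
(a) and (b) for large $\alpha_1$. The bias $K|\delta|\le r_0$ stays
below the phonon spacing.

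(ii) At large $K$ we can take $\alpha_1=0$ and any $\alpha>1$ with
$\eta(\alpha-1)^{3/2}\gg1$. Below the threshold the low levels are
those of an oscillator. In the window
$|\alpha-1|\lesssim\eta^{-2/3}$ they are those of a quartic oscillator,
with spacing $\sim\eta^{-1/3}$ and bias $\sim r_0\eta^{-1/3}$. Above
it, the bias is at most about $r_0j$, while the third level lies at
$\omega_0\simeq\pi j$ (Sec.~\ref{sec:weak}). The integrand in
Eq.~(\ref{eq:I}) is of order $r\alpha'(1-\alpha')^{-5/2}$ below the
window and $\eta^{2/3}$ inside it. These two regions contribute $O(1)$
to $I$.

In both cases the integrand in Eq.~(\ref{eq:I}) is of order $Kj$ once
the doublet has formed. Thus $I$ grows only as $\ln\alpha$, and
$\epsilon\to0$ as $\alpha\to\infty$. In that limit
$u\propto\alpha^{-K}$ and $\mu\to K$, so Eq.~(\ref{eq:width}) forces
$\kappa=1$. The same equation then gives $I=O[\ln(r/u)]$. Also, $\mu$
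is even and of order $Kj$ in the disk, so
$\mu(iu)=Kj\,[1+O(u^2/r^2)]$. We obtain
\begin{equation}\label{eq:ode}
\frac{d\ln u}{d\ln\alpha}
=-Kj\left[1+O\Big(\frac{u^2}{r^2}\ln\frac ru\Big)\right].
\end{equation}

We now integrate from $\alpha$ to infinity, using $u=\Delta/Kj$ and
Eq.~(\ref{eq:CK}). Since $Kj\,d\ln\alpha\simeq-du/u$, the integrated
error is of the same order as its value at the lower limit. With
$u/r\sim\Delta/\omega_0$, the result is
\begin{equation}\label{eq:final}
\Delta=C_K\,\alpha^{-K}j(\alpha)
\exp\left\{-K\int_\alpha^\infty(1-j)\frac{d\alpha'}{\alpha'}\right\}
\left[1+O\Big(\frac{\Delta^2}{\omega_0^2}
\ln\frac{\omega_0}{\Delta}\Big)\right],
\end{equation}
which is Eq.~(\ref{eq:main}). At fixed $\alpha>1$ the error is
exponentially small in $\eta$. The formula therefore contains every
order of the expansion in $1/\eta$.

Equation (\ref{eq:final}) can be tested at finite $K$. The leading
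correction to the closed ring is the stress tensor at the junction,
with a coefficient proportional to $\alpha^{-K/(K-1)}$ \cite{FS}. It
lengthens the ring by a small fraction $w\propto\alpha^{-K/(K-1)}$. To
first order this gives $j=1-w$ and multiplies the phase-slip matrix
element by $1-Kw$. Equation (\ref{eq:final}) gives
$(1-w)[1-(K-1)w]\simeq1-Kw$, in agreement for every $K$.

\subsection{Weakly interacting condensate}\label{sec:weak}

For large $\eta$ we evaluate $j$ by perturbation theory in one well.
Let $E_+(\delta)$ be the perturbative ground-state energy of the well
at $y>0$. The other well has energy $E_+(-\delta)$. Hence
$Kj=-2\partial_\delta E_+(0)$ to all orders in $1/\eta$.

The classical minimum $\bar y$ and the normal modes around it satisfy
\begin{equation}\label{eq:modes}
\bar y=\alpha\sin(\bar y+\delta),\qquad
\omega_n\cot\omega_n=v\equiv\alpha\cos(\bar y+\delta),\qquad
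n\pi<\omega_n<(n+1)\pi .
\end{equation}
It is convenient to set
\begin{equation}
\alpha=k/\sin k,\qquad 0<k<\pi .
\end{equation}
At $\delta=0$ we then have $\bar y=k$, $v=k\cot k$ and $\omega_0=k$.
With $p=v^2-v$, differentiation gives
\begin{equation}\label{eq:der}
\frac{d\omega_n}{dv}=-\frac{\omega_n}{\omega_n^2+p},\qquad
\partial_\delta\bar y=\frac{v}{1-v},\qquad
\partial_\delta v=-\frac{\bar y}{1-v},\qquad
\frac{d\ln\alpha}{dk}=\frac{1-k\cot k}{k}.
\end{equation}
The fluctuation $\xi=y-\bar y$ has the propagator
$2\theta\,{\cal G}(\tau)$, and $\av{\no{\xi^2}}=2\theta G$, where
\begin{equation}
{\cal G}(\tau)=\sum_{n\ge0}
\frac{\omega_ne^{-\omega_n|\tau|}}{\omega_n^2+p},\qquad
G=\sum_{n\ge0}\left[\frac{\omega_n}{\omega_n^2+p}-\frac1{\nu_n}\right].
\end{equation}
The leading anharmonic terms are
$(\eta/2)(\bar y\,\no{\xi^3}/6+v\,\no{\xi^4}/24)$. Taking the cubic
term to second order and the quartic term to first order, we find
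\begin{equation}\label{eq:Ewell}
E_+=\frac\eta2\Big(\frac{\bar y^2}2+v\Big)
+\frac12\sum_{n\ge0}\Big(\omega_n-\nu_n+\frac v{\nu_n}\Big)
+\frac{W}{\eta}+O(\eta^{-2}),
\end{equation}
\begin{equation}
W=\frac{vG^2}4-\frac{\bar y^2G^2}{4(1-v)}
-\frac{\bar y^2}6\int_{-\infty}^{\infty}{\cal G}^3\,d\tau .
\end{equation}
By Eq.~(\ref{eq:der}),
\begin{equation}\label{eq:j}
Kj=\eta k-\frac{kG}{1-v}-\frac2\eta\,\partial_\delta W+O(\eta^{-2}).
\end{equation}
In particular, $j\simeq k/\pi$ and
$Kj\,d\ln\alpha=[\eta(1-k\cot k)-G+O(1/\eta)]\,dk$.

The function $G$ can be integrated term by term. At $\delta=0$ we have
$d\omega_n/dk=\omega_n(k^2+p)/[k(\omega_n^2+p)]$, from which
\[
\frac{k}{k^2+p}=\frac12\frac{d}{dk}\ln(k-\sin k\cos k),\qquad
\frac{\omega_n}{\omega_n^2+p}
=\frac12\frac{d}{dk}\ln\frac{\omega_n+k}{\omega_n-k}\quad(n\ge1).
\]
Equation (\ref{eq:final}) now gives the splitting for every
$\alpha>1$:
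\begin{equation}\label{eq:closed}
\Delta=2k\sqrt{\frac\eta\pi(k-\sin k\cos k)}\;e^{-2k/\pi}
\prod_{n=1}^\infty\left[\sqrt{\frac{\omega_n+k}{\omega_n-k}}\;
e^{-k/\nu_n}\right]e^{-S}
\left[1+\frac{R}{\eta}+O(\eta^{-2})\right],
\end{equation}
\begin{equation}\label{eq:SR}
S=\eta\int_0^k(1-x\cot x)\,dx,\qquad
R=\frac{1+\pi^2}{12\pi}-\frac{G}{1-v}
-2\int_\alpha^\infty\partial_\delta W\,\frac{d\alpha'}{\alpha'} .
\end{equation}
The constants are fixed at $k\to\pi$. There
$S\simeq K\ln(e\alpha/2\pi)$ and $\omega_n\to(n+1)\pi$. The product,
together with $e^{-2k/\pi}$, tends to $e^{-\gamma}/(4\sqrt2)$, where
$\gamma$ is Euler's constant. This matches the expansion of
Eq.~(\ref{eq:CK}),
\[
C_K=\frac{\pi\sqrt{2\eta}}{4e^{\gamma}}
\Big(\frac{2\pi}e\Big)^K\left[1+\frac{1+\pi^2}{12K}+\dots\right].
\]

No constant is left to adjust, so the opposite limit $k\to0$ is an
independent test. In that limit the ring reduces to a quartic double
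well with frequency $k$. We have $S=\eta k^3/9$, and the product tends
to $1$. Only the lowest mode matters in $W$, with
${\cal G}=3e^{-\omega_0|\tau|}/2\omega_0$,
$\omega_0^2=(3\bar y^2-k^2)/2$ and $\partial_\delta\bar y=3/k^2$. This
gives $W=9/(16\omega_0^2)-33\bar y^2/(16\omega_0^4)$, and hence
\begin{equation}
Kj=\eta k\left[1-\frac1{2S}-\frac{35}{72S^2}+\dots\right],\qquad
\Delta=2k\sqrt{\frac{6S}\pi}\,e^{-S}
\left[1-\frac{71}{72S}+\dots\right].
\end{equation}
The second expression is the known splitting of the quartic double
well, including its two-loop coefficient \cite{ZJ,WS}.

Near the threshold $S\simeq(2\sqrt6/3)\,\eta(\alpha-1)^{3/2}$. This is
also the WKB exponent of the Schr\"odinger equation of Ref.~\cite{SM};
the estimate quoted there has an exponent three times larger. Far from
the threshold the local model fails qualitatively. It gives
$S\simeq4\eta\sqrt{\alpha/3}$, whereas Eq.~(\ref{eq:SR}) grows only as
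$\pi\eta\ln\alpha$.

\section{Operation and measurement}\label{sec:meas}

By Eq.~(\ref{eq:D}), the qubit Hamiltonian for $|\delta|\ll r$ is, in
laboratory units and up to a constant,
\begin{equation}
H=\frac{c\Delta}{L}\,\sigma_z
+\frac{Nj}{2}\,(\Omega-\Omega_\pi)\,\sigma_x,
\qquad \Omega_\pi=\frac{2\pi^2}{mL^2}.
\end{equation}
The barrier height and the rotation rate thus generate rotations about
two axes, as proposed in Ref.~\cite{SM}. Both coefficients are now
fixed by the single function $j(\alpha)$, without the restriction
$\alpha-1\ll1$.

As an example, take $\alpha=\pi/2$, where $k=\pi/2$ and
$\omega_n=\nu_n$. The two states differ in angular momentum by about
$N/2$. To leading order Eq.~(\ref{eq:closed}) becomes
\begin{equation}
\Delta\simeq\pi\sqrt{\frac{\eta}{8e^{\gamma}}}\,
\Big(\frac2e\Big)^{\pi\eta/2}.
\end{equation}
For $\eta=10$ this is about $0.02$, while the third level lies near
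$\pi/2$. The mean-field time-of-flight density at the center of the
ring is proportional to $\sin^2(\phi/2)/\phi^2$ \cite{SM}. For the two
wells, $\phi=\pi\pm\pi/2$, it differs by a factor of nine.

Equation (\ref{eq:ode}) can be tested directly. Spectroscopy of the
avoided crossing gives the slope $Nj$ and the detuning
$\Omega_u=2\pi u/mL^2$ at which the bias equals the splitting. The
prediction is
\begin{equation}
\frac{d\ln\Omega_u}{d\ln E_J}=-\frac{\pi\rho}{mc}\,j .
\end{equation}
It contains no cutoff and requires only relative changes of $E_J$. The
same relation fixes the sensitivity of the qubit to barrier noise. A
fractional fluctuation of $E_J$ changes the width of the crossing by a
fraction $Kj$ times larger, so the sensitivity grows in proportion to
the separation of the two currents.

Our treatment is limited to one ring with $K>2$ and a sinusoidal
junction. Phonon dispersion and higher Josephson harmonics spoil the
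algebra (\ref{eq:alg}), and the corrections they produce remain to be
calculated. Since Eq.~(\ref{eq:flow}) holds for every level, the same
method should also give the splittings of excited doublets.

\begin{thebibliography}{99}
\bibitem{Henderson} K. Henderson, C. Ryu, C. MacCormick, and M. G.
Boshier, New J. Phys. {\bf 11}, 043030 (2009).
\bibitem{Wright} K. C. Wright {\it et al.}, Phys. Rev. Lett.
{\bf 110}, 025302 (2013).
\bibitem{Ryu} C. Ryu, E. C. Samson, and M. G. Boshier, Nat. Commun.
{\bf 11}, 3338 (2020).
\bibitem{SM} D. Solenov and D. Mozyrsky, {\it Cold Atom Qubits},
arXiv preprint (May 2010); see also Phys. Rev. Lett. {\bf 104},
150405 (2010).
\bibitem{HG} F. W. J. Hekking and L. I. Glazman, Phys. Rev. B
{\bf 55}, 6551 (1997).
\bibitem{KF} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 46},
15233 (1992).
\bibitem{GS} D. Giuliano and P. Sodano, arXiv:cond-mat/0608588.
\bibitem{FLS} P. Fendley, A. W. W. Ludwig, and H. Saleur, Phys. Rev.
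B {\bf 52}, 8934 (1995).
\bibitem{Weiss} U. Weiss, Solid State Commun. {\bf 100}, 281 (1996).
\bibitem{FS} P. Fendley and H. Saleur, Phys. Rev. Lett. {\bf 81},
2518 (1998).
\bibitem{LS} F. Lesage and H. Saleur, Nucl. Phys. B {\bf 546}, 585
(1999).
\bibitem{RPH} G. Rastelli, I. M. Pop, and F. W. J. Hekking,
arXiv:1201.0539.
\bibitem{Svet} A. E. Svetogorov {\it et al.}, arXiv:1711.09755.
\bibitem{HEB} D. W. Hallwood, T. Ernst, and J. Brand,
arXiv:1007.4038.
\bibitem{Com} M. Cominotti {\it et al.}, Phys. Rev. Lett. {\bf 113},
025301 (2014).
\bibitem{Agh} D. Aghamalyan {\it et al.}, New J. Phys. {\bf 17},
045023 (2015).
\bibitem{CSS} J.-S. Caux, H. Saleur, and F. Siano, Nucl. Phys. B
{\bf 672}, 411 (2003).
\bibitem{AN} C. Ahn and R. I. Nepomechie, Nucl. Phys. B {\bf 676},
637 (2004).
\bibitem{Alvarez} G. \'Alvarez, J. Math. Phys. {\bf 45}, 3095 (2004).
\bibitem{DU} G. V. Dunne and M. \"Unsal, arXiv:1306.4405 and
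arXiv:1401.5202.
\bibitem{Aoyama} H. Aoyama, H. Kikuchi, I. Okouchi, M. Sato, and S.
Wada, Nucl. Phys. B {\bf 553}, 644 (1999).
\bibitem{DDT} P. Dorey, C. Dunning, and R. Tateo,
arXiv:hep-th/0103051.
\bibitem{BLZ} V. V. Bazhanov, S. L. Lukyanov, and A. B.
Zamolodchikov, Commun. Math. Phys. {\bf 190}, 247 (1997).
\bibitem{MN} L. Mezincescu and R. I. Nepomechie,
arXiv:hep-th/9709078.
\bibitem{DM} G. W. Delius and N. J. MacKay, arXiv:hep-th/0112023.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear
Operators} (Springer, Berlin, 1976), Chaps. VI and VII.
\bibitem{Wassermann} A. Wassermann, Invent. Math. {\bf 133}, 467
(1998); V. Toledano Laredo, Ph.D. thesis, University of Cambridge
(1997).
\bibitem{Lyons} T. J. Lyons, Rev. Mat. Iberoamericana {\bf 14}, 215
(1998).
\bibitem{ZJ} J. Zinn-Justin, J. Math. Phys. {\bf 22}, 511 (1981).
\bibitem{WS} C. F. W\"ohler and E. V. Shuryak, Phys. Lett. B
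{\bf 333}, 467 (1994).
\end{thebibliography}

\end{document}
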